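\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Time-Frequency Localization and the Airy Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\maketitle

\begin{abstract}
The energy of a signal within a region of phase space can be measured
without a window, by integrating the Wigner distribution. The associated
concentration operator is the Weyl operator whose symbol is the indicator
function of the region. This paper determines the second term in the
asymptotic distribution of its eigenvalues when a region in $\R^{2d}$ is
dilated by a large factor $r$. The term has order $r^{2d-4/3}$, in contrast
with the surface order $r^{2d-1}$ for the Gabor transform. Its coefficient is
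a boundary integral of the cube root of the curvature in the characteristic
direction, and the eigenvalues in the plunge region follow the primitive of
the Airy function. The result holds in every dimension, for a class of regions
containing all convex bodies and all $C^{1,1}$ domains. For a convex region in
the plane the coefficient is a multiple of the affine perimeter.
\end{abstract}

\section{Introduction}

The Wigner distribution of a signal $f\in L^2(\R^d)$ is
\[
Wf(x,\xi)=\int f(x+t/2)\,\overline{f(x-t/2)}\,e^{-2\pi i t\cdot\xi}\,dt.
\]
Put $n=2d$, write $z=(x,\xi)\in\R^n$ for a point of phase space, and let
$J(x,\xi)=(\xi,-x)$. The Weyl operator $\Op(a)$ with symbol $a$ has the kernel
\[
\int a\Big(\frac{x+y}2,\xi\Big)\,e^{2\pi i(x-y)\cdot\xi}\,d\xi,
\]
and the product $a\#b$ is defined by $\Op(a\#b)=\Op(a)\Op(b)$. The
Hilbert-Schmidt norm will be written $\|\cdot\|_2$. We need the following
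standard facts.

\begin{proposition}\label{prop:weyl}
Let $a\in L^2(\R^n)$ be real.
\begin{enumerate}
\item $\Op(a)$ is self-adjoint and $\langle\Op(a)f,f\rangle=\int a\,Wf$.
\item $\|\Op(a)\|_2^2=\int a^2$. If $a$ is a Schwartz function, then
$\tr\Op(a)=\int a$.
\item The product $\#$ commutes with affine symplectic changes of variable.
\end{enumerate}
\end{proposition}
{\sc Proof:} See \cite[Chapter 2]{Folland}. $\Box$

\medskip

For a bounded region $\Omega\subset\R^n$, the energy of $f$ within $\Omega$ is
\[
\int_\Omega Wf=\langle T_\Omega f,f\rangle,\qquad T_\Omega=\Op(\one_\Omega).
\]
The eigenfunctions of $T_\Omega$ with the largest eigenvalues are the signals
best concentrated in $\Omega$ \cite{Flandrin,RT2}. We write $\Omega_r=r\Omega$
and $T_r=T_{\Omega_r}$, and denote the eigenvalues of $T_r$ by $\lambda_k$.

If $Wf$ is replaced by the squared modulus of a Gabor transform, one gets the
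concentration operator of Ramanathan and Topiwala \cite{RT1}. They showed that
its eigenvalues near one are counted by the area of the region, and they
bounded the size of the plunge region in terms of the length of the boundary.
For smooth windows and regions the second term in that problem does have the
surface order $r^{2d-1}$ \cite{Oldfield}. It records the blurring of the
boundary by the window. The question answered here is what takes its place
when there is no window.

Let $\Omega$ be a bounded open set that is locally the region below a
Lipschitz graph. Let $\nu$ be its outer unit normal and $dS$ the surface
measure. For $\zeta\in\partial\Omega$ set
\[
m(\zeta)=\mathop{\rm ess\,sup}_{\zeta'\in\partial\Omega}
\frac{|\nu(\zeta')-\nu(\zeta)|}{|\zeta'-\zeta|}.
\]
We call $\Omega$ {\em admissible} if $\int m^{1/3}\,dS<\infty$. In that case
Stepanov's theorem, applied in each chart on the Lebesgue set of $\nu$, shows
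that $\nu$ is differentiable almost everywhere. The vector $J\nu$ is tangent
to the boundary and gives its characteristic direction. Let
\[
\kappa=d\nu(J\nu)\cdot J\nu
\]
be the normal curvature in this direction. It is positive on a sphere, and
$|\kappa|\le m$. With $\kappa_\pm=\max(\pm\kappa,0)$, define
\[
K_\pm=(32\pi^2)^{-1/3}\int_{\partial\Omega}\kappa_\pm^{1/3}\,dS.
\]

\begin{proposition}\label{prop:dc}
If $\partial\Omega$ is locally the graph of a difference of convex functions,
then $\Omega$ is admissible. In particular, convex bodies and $C^{1,1}$
domains are admissible.
\end{proposition}
{\sc Proof:} Let $\phi$ be convex near a closed ball of $\R^{n-1}$, let $\mu$
be the measure $\Delta\phi$ restricted to that ball, and let $\mu^*$ be its
Hardy-Littlewood maximal function. Fix an interior point $y$ of
differentiability and subtract the tangent plane at $y$, so that $\phi\ge0$
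and $\phi(y)=0$. By Green's formula, the mean of $\phi$ over a small sphere of
radius $t$ about $y$ is
\[
c\int_0^t\mu(B(y,u))\,u^{2-n}\,du\le Ct^2\mu^*(y).
\]
Since $\phi$ is nonnegative and subharmonic, $\phi\le Ct^2\mu^*(y)$ on
$B(y,t/2)$. By convexity, $|\nabla\phi|\le Ct\mu^*(y)$ on $B(y,t/4)$.

Apply this to the two convex functions in each chart. It follows that $m$ is
locally bounded by a constant plus a multiple of a maximal function. Hence $m$
is in weak $L^1$, and $m^{1/3}$ is integrable. $\Box$

\medskip

The profile of the eigenvalues will be given by
\[
E(y)=\int_{-\infty}^y\Ai(t)\,dt,\qquad
\Ai(t)=\frac1{2\pi}\int e^{i(\tau^3/3+t\tau)}\,d\tau.
\]
To the right of the largest zero of $\Ai$, the function $E$ increases from its
minimum $-0.274\ldots$ to $1$, with $E(0)=2/3$ and $1-E$ rapidly decreasing.
To the left of that zero it oscillates with decreasing amplitude, and
$E(y)={\cal O}(|y|^{-3/4})$. We shall prove that, for $\Omega$ admissible and
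$I$ a closed interval containing neither $0$ nor $1$,
\[
{\rm card}\{k:\lambda_k\in I\}=
\Big(K_+|E^{-1}(I)|+K_-|E^{-1}(1-I)|+o(1)\Big)\,r^{2d-4/3}.
\]
We also obtain the second term in the number of eigenvalues above a level
between $0$ and $1$.

\section{A Metric on Phase Space}

The symbol $\one_{\Omega_r}$ belongs to no symbolic calculus. In this section
we smooth it across a layer of thickness about $r^{-1/3}$ and construct a
calculus that contains the smoothed symbol.

From now on $\Omega$ is admissible, $r$ is large, and
\[
R=r^{1/3}.
\]
The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on
$\Omega$, unless other dependence is indicated. We write $A\approx B$ if the
inequality holds in both directions.

Cover $\partial\Omega$ by finitely many cylinders, in each of which
$\Omega=\{y_n<\phi_i(y')\}$ in suitable orthonormal coordinates. Take a smooth
partition of unity of $\R^n$ consisting of functions $\chi_i$ supported in
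the cylinders, a function $\chi_{\rm in}$ supported in $\Omega$, and a
function $\chi_{\rm out}$ supported outside $\overline\Omega$. Put
\[
\rho=\sum_i\chi_i\,(y_n-\phi_i(y'))-\chi_{\rm in}+\chi_{\rm out}.
\]
Then $\rho$ is Lipschitz, $\Omega=\{\rho<0\}$, and
$|\rho|\approx\min(1,{\rm dist}(\cdot,\partial\Omega))$.

Almost every $\zeta\in\partial\Omega$ has the following properties, which are
inherited from the functions $\phi_i$. First, $\nabla\rho(\zeta)=\gamma\nu$
with $\gamma\approx1$. Second, for $z$ outside a null set,
\begin{align}
|\nabla\rho(z)-\nabla\rho(\zeta)|&\lesssim(1+m(\zeta))\,|z-\zeta|,
\label{eqn:lip}\\
\nabla\rho(z)-\nabla\rho(\zeta)&=H(z-\zeta)+o(|z-\zeta|)
\quad\mbox{as }z\to\zeta,\label{eqn:hess}
\end{align}
where $m(\zeta)<\infty$ and $H$ is a symmetric matrix with
$HJ\nu\cdot J\nu=\gamma\kappa$. We call such points {\em regular}.

Let $\rho_r(z)=r\rho(z/r)$. A point within distance $R$ of $\partial\Omega_r$
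and in the support of $\chi_i(\cdot/r)$ can be written as
\begin{equation}\label{eqn:coords}
z=r\zeta+\tau e,\qquad |\tau|\approx|\rho_r(z)|,\qquad
dz=r^{n-1}(e\cdot\nu)\,dS(\zeta)\,d\tau.
\end{equation}
Here $\zeta\in\partial\Omega$, and $e$ is the vertical unit vector of the
$i$th cylinder.

Let ${\rm osc}(z,L)$ be the essential supremum of
$|\nabla\rho_r(w)-\nabla\rho_r(w')|$ over $w,w'\in B(z,L)$, and set
\[
\omega(z,L)=\sup_{t\ge1}\ t^{-1}{\rm osc}(z,tL).
\]
This function is bounded, and it is nondecreasing in $L$. It satisfies
\begin{equation}\label{eqn:omega}
\omega(z,tL)\le t\,\omega(z,L)\quad(t\ge1),\qquad
\omega(w,L)\le\omega(z,L+|w-z|).
\end{equation}
In particular it is continuous. For a regular point $\zeta$, the quantities
\[
M_0(\zeta)=\sup_{L>0}\frac rL\,{\rm osc}(r\zeta,L),\qquad M=\max(1,M_0)
\]
do not depend on $r$. By (\ref{eqn:lip}), $\int M^{1/3}\,dS<\infty$. By
(\ref{eqn:hess}), $2\|H\|\le M_0$. By (\ref{eqn:omega}),
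\begin{equation}\label{eqn:maximal}
\omega(z,L)\le M(\zeta)\,(L+|z-r\zeta|)/r.
\end{equation}

Let $\delta(z)=\min(|\rho_r(z)|,R)$. Define $L(z)$ to be the largest $L\le R$
for which
\[
L\,\omega(z,L)\le\delta(z)+1/L.
\]
Equality holds if $L(z)<R$. Let $p(z)$ be the mean of $\nabla\rho_r$ over
$B(z,L(z))$, and put
\[
s=\delta+\frac1L,\qquad h=\frac1{sL}\le1,\qquad
g_z(v)=\frac{|v|^2}{L(z)^2}+\frac{(p(z)\cdot v)^2}{s(z)^2}.
\]
The unit ball of $g_z$ is a thin plate roughly parallel to the level sets of
$\rho_r$. Since $\omega$ is bounded, $s\lesssim L$ and $L\gtrsim1$. The dual
metric is $g^\sigma_z(v)=\sup_u(Jv\cdot u)^2/g_z(u)$.

\begin{proposition}\label{prop:metric}
The following hold with constants independent of $r$.
\begin{enumerate}
\item $g_z\lesssim h(z)^2g_z^\sigma$.
\item If $g_z(w-z)\le1/100$, then $g_w\approx g_z$ and $h(w)\approx h(z)$.
\item There is an $N$ such that the ratios $g_w/g_z$, $h(w)/h(z)$ and their
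reciprocals are $\lesssim(1+g_z^\sigma(w-z))^N$ for all $z$ and $w$.
\item In the coordinates (\ref{eqn:coords}),
$h(z)\lesssim(1+|\tau|RM(\zeta)^{-1/3})^{-1}$. At distance at least $R$ from
$\partial\Omega_r$, $h\lesssim R^{-2}$.
\end{enumerate}
\end{proposition}
{\sc Proof:} The form $g_z$ is the sum of the squares of the linear forms
$v_j/L$ and $p\cdot v/s$. Their Poisson brackets are
${\cal O}(L^{-2}+(sL)^{-1})={\cal O}(h)$, which gives the first item.

Let $L,s,p,h$ denote the values at $z$. Put $v=w-z$ and $Y=1+g_z(v)^{1/2}$.
Since ${\rm osc}(z,tL)\le ts/L$ for $t\ge1$,
\begin{equation}\label{eqn:depth}
|\delta(w)-\delta(z)|\le|p\cdot v|+s\,\frac{|v|}L\max\Big(1,\frac{|v|}L\Big).
\end{equation}

Suppose that $g_z(v)\le1/100$. Then $|\delta(w)-\delta(z)|\le s/5$. By
(\ref{eqn:omega}), $(L/2)\,\omega(w,L/2)\le s/2$, so $L(w)\ge L/2$. If
$2L\le R$, then $2L\,\omega(w,2L)\ge2L\,\omega(z,L)=2s$. Hence $L(w)\le2L$ in
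all cases. It follows that $s(w)\approx s$ and $|p(w)-p|\le3s/L$. This proves
the second item.

For general $w$, (\ref{eqn:depth}) gives $\delta(w)\lesssim Y^2s$, and
(\ref{eqn:omega}) shows that $\omega(w,L)$ and $\omega(z,L)$ differ by a factor
of at most $Y$. If $L(w)<L$, then
\[
1/L(w)\le L(w)\,\omega(w,L(w))\le L(w)\,Ys/L,
\]
so $L/L(w)\le(Y/h)^{1/2}$. If $L(w)>L$, then
\[
s=L\,\omega(z,L)\le YL\,\omega(w,L(w))\le Y\frac L{L(w)}\,s(w)
\lesssim Y^3\frac L{L(w)}\,s,
\]
so $L(w)\lesssim Y^3L$. Consequently
\[
Y^{-3}hs\lesssim s(w)\lesssim Y^2h^{-1}s,\qquad |p(w)-p|\lesssim Y^3s/L.
\]
All the ratios in the third item are therefore bounded by a constant times a
power of $Y/h$. When $g_z(v)\ge1/100$, the first item gives
$Y/h\lesssim g_z^\sigma(v)^{1/2}$. Otherwise the second item applies.

For the last item, note that $1/h=1+\delta L$ and that $\delta\approx|\tau|$ in
the coordinates (\ref{eqn:coords}). The estimate is clear if $L=R$. If $L<R$,
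then $|\tau|\lesssim s\lesssim L$, and (\ref{eqn:maximal}) gives
\[
|\tau|\lesssim s=L\,\omega(z,L)\lesssim ML^2/r.
\]
Hence $\delta L\gtrsim(|\tau|RM^{-1/3})^{3/2}$, which suffices. At distance at
least $R$ from the boundary, $L\gtrsim s\gtrsim R$. $\Box$

\medskip

The first three items say that a fixed multiple of $g$ satisfies the
hypotheses of the Weyl-H\"ormander calculus. A {\em weight} is a positive
function $q$ having the properties stated for $h$ in the second and third
items. Since $g_z(v)\ge|v|^2/R^2$, the functions $1+|z|/r$ and $1+|z-z_0|/R$
are weights, uniformly in $r$ and $z_0$. So are products of powers of weights.
The class $S(q)$ consists of the smooth functions $a$ for which
\[
|a^{(k)}(z)(v,\ldots,v)|\le C_k\,q(z)\,g_z(v)^{k/2}\qquad(k\ge0).
\]
We use the following results; see \cite[Theorems 18.5.4 and 18.6.3]{Hormander}
and \cite[Chapter 2]{LernerBook}.
\begin{itemize}
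\item If $a_1\in S(q_1)$ and $a_2\in S(q_2)$, then $a_1\#a_2\in S(q_1q_2)$.
Modulo $S(h^3q_1q_2)$, it is the sum of the first three terms of the Moyal
series. The first term is $a_1a_2$, and the others are sums of products of
derivatives of $a_1$ and $a_2$.
\item Symbols in $S(1)$ give bounded operators on $L^2$.
\item On bounded subsets of $C_b^\infty(\R^n)$, the product $\#$ is bounded,
and it is continuous for locally uniform convergence.
\end{itemize}
In the first two statements, each bound depends only on finitely many
seminorms of the symbols and on the constants for the metric and the weights.
The bounds are therefore uniform in $r$.

We now smooth the symbol. Let $\ell(z)$ be the largest $\ell\le R$ with
$\ell^2\omega(z,\ell)\le1$. Then $1\lesssim\ell\le L$, and (\ref{eqn:omega})
shows that $|\ell(w)-\ell(z)|\le|w-z|$. Hence there are points $z_j$ and a
partition of unity $\theta_j\ge0$ of bounded overlap such that, with
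$\ell_j=\ell(z_j)$,
\[
{\rm supp}\,\theta_j\subset B(z_j,\ell_j/10),\qquad
|\partial^\alpha\theta_j|\le C_\alpha\ell_j^{-|\alpha|}.
\]
Fix a smooth even probability density $\varphi$ supported in the unit ball,
and put $\varphi_t=t^{-n}\varphi(\cdot/t)$. Fix also a smooth nonincreasing
function $\beta$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$.
For $0<\eta\le1$ define
\[
u_j=\frac{\ell_j}\eta\,\rho_r*\varphi_{\eta\ell_j},\qquad
b=\sum_j\theta_j\,\beta(u_j),\qquad B=\Op(b).
\]
We write $b^{\#k}$ for the symbol of $B^k$.

\begin{proposition}\label{prop:smooth}
The symbol $b$ is smooth, has compact support, and takes values in $[0,1]$.
Moreover:
\begin{enumerate}
\item $\int|b-\one_{\Omega_r}|\lesssim\eta\,r^{n-4/3}$, with a constant
independent of $\eta$.
\item For fixed $\eta$, $b$ is bounded in $S(1)$ as $r\to\infty$. In
particular, $\|B\|\le C_\eta$.
\item $|b^{\#k}(z)-b(z)|\le C_{\eta,k}\,h(z)^3(1+|z|/r)^{-n-1}$.
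\end{enumerate}
\end{proposition}
{\sc Proof:} On the support of $\theta_j$ we have $\ell_j\approx\ell$ and
${\rm osc}(z,\ell_j)\lesssim\ell^{-2}$. Since $\varphi$ is even, it follows
that $u_j=\ell_j\rho_r/\eta+{\cal O}(1)$ there. Hence $b=\one_{\Omega_r}$
outside a layer
\[
{\cal L}=\{z:|\rho_r(z)|\le C\eta/\ell(z)\}.
\]
Let $z=r\zeta+\tau e\in{\cal L}$. Then $|\tau|\lesssim1\lesssim\ell$. Either
$\ell=R$, or $1=\ell^2\omega(z,\ell)\lesssim M\ell^3/r$ by
(\ref{eqn:maximal}). In both cases $|\tau|\lesssim\eta M^{1/3}/R$. Integrating
in the coordinates (\ref{eqn:coords}) gives the first item.

On ${\cal L}$ we have $L\approx\ell$. This is clear if $\ell=R$, and otherwise
\[
L/\ell^2\le L\,\omega(z,L)\le\delta+1/L\lesssim1/\ell.
\]
Thus $s\approx1/\ell$ and $h\approx1$ on ${\cal L}$. On
${\cal L}\cap{\rm supp}\,\theta_j$, the gradient of
$\rho_r*\varphi_{\eta\ell_j}$ is $p+{\cal O}(\ell^{-2})$. Its derivatives of
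order $i\ge1$ are ${\cal O}(\ell^{-2}(\eta\ell)^{-i})$, because a constant can
be subtracted from $\nabla\rho_r$ before differentiating $\varphi$. Therefore
\[
|u_j^{(i)}(z)(v,\ldots,v)|\le C_{\eta,i}\,g_z(v)^{i/2}\qquad(i\ge1).
\]
The functions $\theta_j$ satisfy the same bounds on ${\cal L}$, and $b$ is
locally constant off ${\cal L}$. This proves the second item.

Let $q=(1+|z|/r)^{-n-1}$. Since $q\approx1$ on the support of $b$, we have
$b\in S(q)$. The sum of the first three terms of the Moyal series of $b\#b$,
minus $b$, is supported in ${\cal L}$, where $h\approx1$. Hence
$b\#b-b\in S(h^3q)$. The third item follows from
\[
B^k-B=(B^2-B)(I+B+\cdots+B^{k-2}).\qquad\Box
\]

\section{Distribution of the Eigenvalues}

By a {\em test function} we mean a real function $F\in C^2(\R)$ with $F''$
bounded and $F(0)=F'(0)=F'(1)=0$. For such a function put
\begin{align*}
A_+(F)&=\int\big(F(E(y))-F(1)\one_{y>0}\big)\,dy,\\
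A_-(F)&=\int\big(F(1-E(y))-F(1)\one_{y<0}\big)\,dy.
\end{align*}
Both integrals converge absolutely, since $E-\one_{y>0}\in L^2(\R)$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^{2d}$ be admissible and let $F$ be a test function. As
$r\to\infty$,
\[
\sum_kF(\lambda_k)=F(1)\,|\Omega|\,r^{2d}
+\big(K_+A_+(F)+K_-A_-(F)+o(1)\big)\,r^{2d-4/3}.
\]
\end{theorem}

The exponent comes from the following observation. Over a length $R$ in the
characteristic direction, the boundary of $\Omega_r$ departs from its tangent
plane by about $R^2/r=1/R$. The product of these two lengths is one, so this
is the scale at which the uncertainty principle detects the curvature. After
a symplectic rescaling the boundary becomes a parabola, for which the operator
can be diagonalized. We carry this out for the powers of $B$ and then pass to
$T_r$ in the Hilbert-Schmidt norm. No bound on $\|T_r\|$ is needed.

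For a function $\psi$ on the line write
$\check\psi(t)=\int\psi(\xi)e^{2\pi it\xi}\,d\xi$, and define
${\cal A}_\kappa$ by
\[
({\cal A}_\kappa\psi)\check{\ }(t)=e^{\pi i\kappa t^3/12}\,\check\psi(t).
\]
This operator commutes with translations, is unitary on $L^2$, and has inverse
${\cal A}_{-\kappa}$. It preserves Schwartz functions and their integrals.
Let $G_0=\one_{\xi<0}$ and $G_\kappa={\cal A}_\kappa G_0$.

\begin{lemma}\label{lem:parabola}
Let $a=(|\kappa|/32\pi^2)^{1/3}$.
\begin{enumerate}
\item $G_\kappa(\xi)=E(-\xi/a)$ if $\kappa>0$, and $G_\kappa(\xi)=1-E(\xi/a)$
if $\kappa<0$.
\item If $\psi'$ is a Schwartz function, then ${\cal A}_\kappa\psi-\psi$ is a
Schwartz function with integral zero.
\item Let $\psi$ be as in the second item, let $\chi\in C_b^\infty(\R)$, and
let $U$ be multiplication by $e^{-\pi i\kappa x^3/3}$ on $L^2(\R)$. Then
\[
\Op\big(\chi(x)\,\psi(\xi+\kappa x^2/2)\big)
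=U\,\Op\big(\chi(x)\,({\cal A}_\kappa\psi)(\xi)\big)\,U^*.
\]
\end{enumerate}
\end{lemma}
{\sc Proof:} For $\pm\kappa>0$, a change of variable gives
\[
-G_\kappa'(\xi)=\int e^{\pi i\kappa t^3/12-2\pi it\xi}\,dt
=a^{-1}\Ai(\mp\xi/a).
\]
The constant of integration is fixed by the fact that $G_\kappa-G_0\in L^2$.

In the second item, the transform of ${\cal A}_\kappa\psi-\psi$ is the product
of the Schwartz function $t\check\psi(t)$ and the function
$(e^{\pi i\kappa t^3/12}-1)/t$. The latter is smooth, vanishes at zero, and
has derivatives of polynomial growth.

In the third item, put $u=(x+y)/2$ and $t=x-y$. The operator on the left has
the kernel $\chi(u)\check\psi(t)e^{-\pi i\kappa tu^2}$, and
$tu^2=(x^3-y^3)/3-t^3/12$. $\Box$

\medskip

At a regular point $\zeta$, introduce the affine symplectic coordinates
\[
S_r(x,\xi,z')=r\zeta+Rx\,e_1+R^{-1}\xi\,\nu+z'.
\]
Here $x,\xi\in\R$, the vector $z'$ is orthogonal to $\nu$ and $J\nu$, and
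$e_1=\pm J\nu$, with the sign that makes the map symplectic.

\begin{lemma}\label{lem:blowup}
Fix $\eta$ and a regular point $\zeta$. There is a smooth nonincreasing
function $\psi$, equal to $G_0$ for $|\xi|\ge C\eta M(\zeta)^{1/3}$, with the
following property. If $\Phi={\cal A}_\kappa\psi$, then for each $k\ge1$,
\[
b^{\#k}\circ S_r\to\big({\cal A}_{-\kappa}(\Phi^k)\big)(\xi+\kappa x^2/2)
\]
locally uniformly as $r\to\infty$. The constant $C$ depends only on $\Omega$.
\end{lemma}
{\sc Proof:} We first find the limit of $\ell/R$. Fix $N\ge1$ and $c\in(0,1)$.
Let $|w-r\zeta|\le NR$ and $cR\le L\le R$. We claim that, uniformly in such
$w$ and $L$,
\begin{equation}\label{eqn:limit}
\frac rL\,\omega(w,L)=\sup_{L'\ge L}\frac r{L'}\,{\rm osc}(w,L')\to M_0.
\end{equation}
Fix a small $\epsilon>0$. For $L'\ge\epsilon r$, the ball $B(w,L')$ lies
between the balls of radii $L'\pm NR=(1+o(1))L'$ about $r\zeta$. Thus this
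part of the supremum is at most $M_0+o(1)$, and its lower limit is as close to
$M_0$ as we please when $\epsilon$ is small. For $L\le L'\le\epsilon r$ we have
$|w-r\zeta|\le(N/c)L'$. By (\ref{eqn:hess}), these terms are at most $2\|H\|$
plus an error that tends to zero with $\epsilon$. Since $2\|H\|\le M_0$, the
claim follows.

By (\ref{eqn:limit}), $L^2\omega(w,L)=(L/R)^3(M_0+o(1))$. Hence
\[
\ell(w)/R\to\vartheta=M^{-1/3}
\]
uniformly on $B(r\zeta,NR)$, for every $N$.

Next, (\ref{eqn:hess}) gives, uniformly for $|v|\le NR$,
\[
\rho_r(r\zeta+v)=\gamma\,\nu\cdot v+\frac{Hv\cdot v}{2r}+o(1/R).
\]
On a compact set of $(x,\xi,z')$, the functions $u_j\circ S_r$ that occur in
$b\circ S_r$ therefore converge uniformly to
\[
\frac{\vartheta\gamma}\eta\Big(\xi+\frac{\kappa x^2}2\Big)+c_0,\qquad
c_0=\frac{\eta\vartheta^3}2\int(Hv\cdot v)\,\varphi(v)\,dv.
\]
Since $|c_0|\le1$, the function
$\psi(\xi)=\beta(\vartheta\gamma\xi/\eta+c_0)$ is of the required form, and
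$b\circ S_r\to\psi(\xi+\kappa x^2/2)$ locally uniformly.

To treat products we localize. Let $\chi\in C_c^\infty(\R)$ be equal to $1$ on
$[-1,1]$ and supported in $[-2,2]$, and put
\[
b_N(w)=\chi\big(|w-r\zeta|/(NR)\big)\,b(w),\qquad q(w)=1+|w-r\zeta|/R.
\]
Since $L\le R$, the symbols $b_N$ are bounded in $S(1)$, and the symbols
$N(b-b_N)$ are bounded in $S(q)$, uniformly in $N$ and $r$. Write
$b^{\#k}-b_N^{\#k}$ as a sum of $k$ products, each with one factor $b-b_N$.
This gives
\begin{equation}\label{eqn:local}
|b^{\#k}-b_N^{\#k}|\le C_{\eta,k}\,q/N.
\end{equation}
Note that $q\circ S_r$ is bounded on compact sets, uniformly in $r$.

Now fix $N$. For large $r$, on $B(r\zeta,2NR)$ we have
\[
L\ge\ell\ge\vartheta R/2,\qquad s\ge1/R,\qquad
|p-\gamma\nu|\le C_{N,\zeta}R^{-2},
\]
the last by (\ref{eqn:lip}). Hence
$g(v)\le C_{N,\zeta}(R^{-2}|v|^2+R^2(\nu\cdot v)^2)$ on this ball. It follows
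that $b_N\circ S_r$ is bounded in $C_b^\infty$. It converges locally uniformly
to
\[
a_N=\chi(|x|/N)\,\psi(\xi+\kappa x^2/2).
\]
Therefore $b_N^{\#k}\circ S_r\to a_N^{\#k}$ locally uniformly. Together with
(\ref{eqn:local}), this shows that $a_N^{\#k}$ converges locally uniformly as
$N\to\infty$, and that $b^{\#k}\circ S_r$ converges to the same limit.

It remains to identify the limit, which does not depend on $z'$. By
lemma~\ref{lem:parabola},
\[
\Op(a_N)^k=U\,\Op\big(\chi(|x|/N)\Phi(\xi)\big)^k\,U^*.
\]
The symbols $\chi(|x|/N)\Phi(\xi)$ are bounded in $C_b^\infty$ and converge
locally uniformly to $\Phi(\xi)$. Hence the kernels of these operators
converge, as tempered distributions, to the kernel of $U\Op(\Phi^k)U^*$. By
lemma~\ref{lem:parabola} again, this operator has the stated symbol. $\Box$

\medskip

We write $\psi_\zeta$ and $\Phi_\zeta$ when the point $\zeta$ varies. Since
$\psi_\zeta$ is an average of translates of $G_0$, the function $\Phi_\zeta$
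is an average of translates of $G_\kappa$. Hence $|\Phi_\zeta|\le2$.

\begin{lemma}\label{lem:traces}
Fix $\eta$. Let $F(t)=F(1)(3t^2-2t^3)+(t^2-t)^2F_1(t)$, with $F_1$ continuous.
Then
\[
\lim_{r\to\infty}\frac{\tr F(B)-F(1)\,\tr B}{r^{n-4/3}}
=\int_{\partial\Omega}\int\big(F(\Phi_\zeta)-F(1)\Phi_\zeta\big)\,d\xi\,dS.
\]
\end{lemma}
{\sc Proof:} We have $\tr(B^k-B)=\int(b^{\#k}-b)$. By
propositions~\ref{prop:metric} and \ref{prop:smooth}, the points at distance
at least $R$ from $\partial\Omega_r$ contribute
${\cal O}(R^{-6}r^n)={\cal O}(r^{n-2})$ to this integral.

For the other points use the partition $\chi_i(z/r)$ and the coordinates
(\ref{eqn:coords}), with $\tau=t/R$. After division by $r^{n-1}/R=r^{n-4/3}$,
the $i$th piece is the integral of
\[
\chi_i\big(\zeta+te/(rR)\big)\,(e\cdot\nu)\,(b^{\#k}-b)(r\zeta+te/R)
\]
with respect to $dt\,dS$. The same two propositions bound this integrand by
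\[
C_{\eta,k}\,(1+|t|M(\zeta)^{-1/3})^{-3},
\]
which is integrable because $M^{1/3}$ is. Moreover,
\[
S_r^{-1}(r\zeta+te/R)\to(0,\,t\,e\cdot\nu,\,0).
\]
By lemma~\ref{lem:blowup} and dominated convergence, the sum of the pieces
tends to
\[
\int_{\partial\Omega}\int{\cal A}_{-\kappa}(\Phi_\zeta^k-\Phi_\zeta)\,d\xi\,dS
=\int_{\partial\Omega}\int(\Phi_\zeta^k-\Phi_\zeta)\,d\xi\,dS.
\]
The equality holds because $\Phi_\zeta^k-\Phi_\zeta$ is a Schwartz function.
This proves the lemma for all polynomials vanishing at zero.

In general, approximate $F_1$ by polynomials, uniformly on a compact interval
containing $[-2,2]$ and the spectrum of $B$ for all large $r$. The errors on
the two sides are at most the uniform error times
\[
r^{4/3-n}\,\tr(B^2-B)^2\qquad\mbox{and}\qquad
\int\!\!\int(\Phi_\zeta^2-\Phi_\zeta)^2\,d\xi\,dS.
\]
Both quantities are bounded, by the polynomial case. $\Box$

\begin{lemma}\label{lem:compare}
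If $T$ and $B$ are self-adjoint Hilbert-Schmidt operators and $F$ is a test
function, then
\[
|\tr F(T)-\tr F(B)|\le\|F'(B)\|_2\,\|T-B\|_2
+\tfrac12\|F''\|_\infty\|T-B\|_2^2.
\]
\end{lemma}
{\sc Proof:} Take orthonormal eigenbases with $Te_j=t_je_j$ and
$Bf_k=s_kf_k$, and put $w_{jk}=|\langle e_j,f_k\rangle|^2$. The rows and
columns of $(w_{jk})$ sum to one. Hence
\[
\tr F(T)-\tr F(B)=\sum w_{jk}\big(F(t_j)-F(s_k)\big),\qquad
\|T-B\|_2^2=\sum w_{jk}(t_j-s_k)^2.
\]
The first sum converges absolutely, since $F(t)={\cal O}(t^2)$. Now use
\begin{equation}\label{eqn:taylor}
|F(t)-F(s)|\le|F'(s)|\,|t-s|+\tfrac12\|F''\|_\infty|t-s|^2
\end{equation}
and the Cauchy-Schwarz inequality. $\Box$

\medskip

\noindent{\sc Proof of Theorem~\ref{thm:main}:} In this proof constants may
depend on $F$, but not on $\eta$ or $r$. By lemmas~\ref{lem:parabola} and
\ref{lem:blowup},
\begin{gather*}
\|G_\kappa-G_0\|_{L^2}^2\lesssim M^{1/3},\qquad
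\|\Phi_\zeta-G_\kappa\|_{L^2}^2=\|\psi_\zeta-G_0\|_{L^2}^2\lesssim\eta M^{1/3},\\
\Big|\int(\Phi_\zeta-G_0)\Big|=\Big|\int(\psi_\zeta-G_0)\Big|
\lesssim\eta M^{1/3}.
\end{gather*}
Since $F'$ vanishes at $0$ and $1$, we also have
$|F'(u)|\lesssim|u-G_0(\xi)|$ for all $u$ and $\xi$.

Both $F$ and $(F')^2$ have the form required in lemma~\ref{lem:traces}.
Applying that lemma to $(F')^2$ gives
\[
\lim_{r\to\infty}r^{4/3-n}\|F'(B)\|_2^2
=\int\!\!\int F'(\Phi_\zeta)^2\,d\xi\,dS\lesssim\int M^{1/3}\,dS\lesssim1.
\]
By propositions~\ref{prop:weyl} and \ref{prop:smooth},
\[
\|T_r-B\|_2^2+\big|\tr B-|\Omega_r|\big|\lesssim\eta\,r^{n-4/3}.
\]
Lemma~\ref{lem:compare} now shows that
\[
\limsup_{r\to\infty}\ r^{4/3-n}\Big|\big(\tr F(T_r)-F(1)|\Omega_r|\big)
-\big(\tr F(B)-F(1)\,\tr B\big)\Big|\lesssim\eta^{1/2}.
\]
On the other hand, (\ref{eqn:taylor}) and the Cauchy-Schwarz inequality give
\[
\int\big(F(\Phi_\zeta)-F(1)\Phi_\zeta\big)\,d\xi
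=\int\big(F(G_\kappa)-F(1)G_0\big)\,d\xi+{\cal O}(\eta^{1/2}M^{1/3}).
\]
By lemma~\ref{lem:parabola}, the integral on the right is
$(|\kappa|/32\pi^2)^{1/3}A_\pm(F)$ when $\pm\kappa>0$, and it is zero when
$\kappa=0$. Integrating over $\partial\Omega$ and applying
lemma~\ref{lem:traces} to $F$, we obtain
\[
\limsup_{r\to\infty}\Big|\frac{\tr F(T_r)-F(1)|\Omega_r|}{r^{n-4/3}}
-K_+A_+(F)-K_-A_-(F)\Big|\lesssim\eta^{1/2}.
\]
The left side does not depend on $\eta$, so it is zero. $\Box$

\medskip

The counting functions can be read off from this formula. For $0<\lambda<1$
put
\[
w(\lambda)=\int\big(\one_{E(y)>\lambda}-\one_{y>0}\big)\,dy.
\]

\begin{theorem}\label{thm:plunge}
Let $\Omega\subset\R^{2d}$ be admissible. If $0<\lambda<1$, then
\[
{\rm card}\{k:\lambda_k>\lambda\}=|\Omega|\,r^{2d}
+\big(K_+w(\lambda)-K_-w(1-\lambda)+o(1)\big)\,r^{2d-4/3}.
\]
If $I$ is a closed interval, bounded or not, that contains neither $0$ nor
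$1$, then
\[
{\rm card}\{k:\lambda_k\in I\}
=\big(K_+|E^{-1}(I)|+K_-|E^{-1}(1-I)|+o(1)\big)\,r^{2d-4/3}.
\]
\end{theorem}
{\sc Proof:} The indicator function of $(\lambda,\infty)$, or of $I$, lies
between two test functions with values in $[0,1]$ that agree with it except
within $\epsilon$ of the endpoints. Apply theorem~\ref{thm:main} to both.

The function $E$ is analytic and nonconstant, with limits $0$ and $1$ at
infinity. Hence, for $t\ne0,1$, the measure of
$\{y:|E(y)-t|\le\epsilon\}$ tends to zero with $\epsilon$. The upper and lower
bounds therefore agree in the limit. $\Box$

\section{Concentration in Convex Regions}

In this section we determine how much energy an orthonormal family of signals
can place in a large convex region, when the number of signals matches the
volume of the region. Note that $K_-=0$ for a convex region.

\begin{theorem}\label{thm:family}
Let $\Omega\subset\R^{2d}$ be a convex body and let $N$ be the integer part of
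$|\Omega_r|$. Then
\[
\sup\sum_{j=1}^N\int_{\Omega_r}Wf_j
=N-\big(|\Ai'(0)|\,K_++o(1)\big)\,r^{2d-4/3},
\]
where the supremum is over all orthonormal families $f_1,\ldots,f_N$.
\end{theorem}
{\sc Proof:} Since $\Ai''(y)=y\,\Ai(y)$,
\[
\int_0^\infty(1-E)\,dy=\int_0^\infty y\,\Ai(y)\,dy=|\Ai'(0)|.
\]
By Plancherel's theorem and an integration by parts,
\[
\int(E-\one_{y>0})^2\,dy
=\frac2\pi\int_0^\infty\frac{1-\cos(\tau^3/3)}{\tau^2}\,d\tau
=\frac2\pi\int_0^\infty\tau\sin(\tau^3/3)\,d\tau=2|\Ai'(0)|.
\]
These two identities give $\int(E^2-\one_{y>0})\,dy=0$. Recall also that
$E(y)>2/3$ exactly when $y>0$.

The function $F(t)=(t-2/3)_+-t^2/2$ lies between test functions that differ
from it only near $2/3$, and by arbitrarily little. Hence
theorem~\ref{thm:main} applies to it, with $F(1)=-1/6$ and
$A_+(F)=-|\Ai'(0)|$. Since $\sum\lambda_k^2=|\Omega_r|$, we obtain
\[
\sum_k(\lambda_k-2/3)_+=\tfrac13|\Omega_r|
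-\big(|\Ai'(0)|\,K_++o(1)\big)\,r^{2d-4/3}.
\]

Let $\mu_1\ge\mu_2\ge\cdots$ be the positive eigenvalues, followed by zeros if
necessary. By Ky Fan's principle the supremum is $\mu_1+\cdots+\mu_N$. Let
$N'$ be the number of eigenvalues above $2/3$. Since
$\mu_N^2\le|\Omega_r|/N\le2$,
\[
\mu_1+\cdots+\mu_N=\tfrac23N+\sum_k(\lambda_k-2/3)_++{\cal O}(|N-N'|).
\]
Finally, $w(2/3)=0$, so $N-N'=o(r^{2d-4/3})$ by theorem~\ref{thm:plunge}.
$\Box$

\medskip

The following examples illustrate these theorems.
\begin{itemize}

\item Let $\Omega$ be a convex body in the plane. Then
$\int\kappa^{1/3}\,dS$ is its affine perimeter, and the plunge region has size
of order at most $r^{2/3}$. The affine isoperimetric inequality gives
$K_+\le(|\Omega|/4)^{1/3}$, with equality for ellipses. Thus, among convex
regions of a given area, ellipses have asymptotically the widest plunge
region.

\item If $\partial\Omega$ is of class $C^2$, then $\kappa>0$ near a boundary
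point farthest from the origin, so $K_+>0$. The order $r^{2d-4/3}$ is
therefore attained by every such region. A number of eigenvalues of this order
are negative, and they fill out the interval $[-0.274\ldots,0]$.

\item Flandrin \cite{Flandrin} conjectured that $T_\Omega\le I$ when $\Omega$
is convex. This is false \cite{DDL,LernerSurvey}. Theorem~\ref{thm:plunge}
shows that for a convex body only $o(r^{2d-4/3})$ eigenvalues exceed
$1+\epsilon$. If instead $K_->0$, then a number of eigenvalues of order
$r^{2d-4/3}$ exceed one, and they fill out the interval $[1,1.274\ldots]$.

\item For a polytope, and for the product of smooth regions in time and in
frequency, $\kappa=0$ almost everywhere. The theorems then give only the upper
bound $o(r^{2d-4/3})$. For the time and frequency limiting operators attached
to such products, the second term is known to have the smaller order
$r^{2d-2}\log r$ \cite{LW,Sobolev,KL}.

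\end{itemize}

We close with the earlier work that bears on these results. For the Gabor
transform, the order of the plunge region was established by De Mari,
Feichtinger and Nowak \cite{DFN}, and the two-term formula for smooth regions
by Oldfield \cite{Oldfield}. Camper and Guan \cite{CG} study the uniformity of
the resulting profile. The use of $\lambda-\lambda^2$ to detect the plunge
region goes back to Landau and is the basis of \cite{RT1}.

For $T_\Omega$ itself, Flandrin \cite{Flandrin} expressed the eigenvalues of a
disc through Laguerre polynomials. Ramanathan and Topiwala \cite{RT2} proved
the decay estimate ${\cal O}(k^{-3/4})$ for the eigenvalues of a fixed plane
region with piecewise smooth boundary. Lerner's memoir \cite{LernerSurvey}
treats conics, balls and polygons, and it contains the diagonalization for the
parabola on which lemma~\ref{lem:parabola} rests. The appearance of the Airy
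function in Wigner distributions near an energy curve is due to Berry
\cite{Berry}; rigorous results for the harmonic oscillator are in \cite{HZ}.
We know of no earlier two-term formula for $T_r$, beyond what can be read off
from explicitly computed spectra.

Two ingredients of the proof have close precedents. Symbolic calculi adapted
to a smooth hypersurface were used by Sj\"ostrand and Zworski \cite{SZ}; the
metric of section 2 is a version for rough boundaries. The use of a weak type
estimate to dominate a fractional power of the curvature parallels the
treatment of affine surface area by Sch\"utt and Werner \cite{SW}.

The method gives no rate for the remainder. Because it works in the
Hilbert-Schmidt norm, it also gives no upper bound on the largest eigenvalue
that is uniform in $r$.

\end{document}
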